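# Random partitions, potential, cost sharing, and budget balance

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cost-sharing mechanism should be truthful, allocate efficiently, and collect about as much as its allocation costs. When players choose among several services, the potential mechanism of Dobzinski and Ovadia (2017) comes close to the first two goals, but it may collect $\Omega(n)$ times the cost from $n$ players. We show that all three goals can be met approximately, for arbitrary valuations and all subadditive costs. Our mechanism seats the players by the Chinese restaurant process and runs the potential mechanism at each table. It is universally truthful and always recovers the cost. In expectation, it collects at most $H_n=1+\frac12+\dots+\frac1n$ times the cost, and its social cost is at most $H_n$ times the optimum even if the budget surplus is counted as waste. The latter bound is optimal up to a constant factor. No deterministic affine maximizer has polylogarithmic guarantees of this kind.

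## 1. Introduction

Sharing the cost of a service among players with private values involves a conflict between incentives, efficiency, and budget balance. For a single service with submodular costs, this conflict is well understood. The mechanism based on the Shapley value is truthful and exactly budget balanced (Moulin and Shenker, 2001). Its *social cost*, the cost incurred plus the value forgone, is at most $H_n$ times the optimum (Roughgarden and Sundararajan, 2009). A logarithmic loss cannot be avoided (Dobzinski et al., 2018).

Much less is known when there are several services and each player may value every combination differently. Dobzinski and Ovadia (2017) introduce this model of *combinatorial cost sharing*. Their *potential mechanism* is the Vickrey–Clarke–Groves (VCG) mechanism with the cost replaced by its potential in the sense of Hart and Mas-Colell (1989). It is truthful, recovers the cost, and approximates the social cost within $O(\log n)$ if costs are subadditive. Its weakness is that it overcharges. Dobzinski and Ovadia establish approximate budget balance for submodular costs in three settings: supermodular valuations, symmetric costs with symmetric valuations, and two players. Birmpas et al. (2022) obtain budget-balanced mechanisms for symmetric submodular valuations and for restricted cost functions. In general, one has had to choose between the potential mechanism, which may overcharge by a factor of order $n$, and the sequential mechanism of Moulin (1999), which may miss the optimal social cost by the factor $n$. To our knowledge, it has remained open whether any truthful mechanism keeps both factors polylogarithmic, even for public goods and players who want only one of them.

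Our tool comes from cooperative game theory. Casajus (2014) expresses the potential as the expected total worth of the blocks of a random partition, and Casajus et al. (2024) make this representation the basis of their study of games with externalities. They point out that it treats all players at once, and that a player's Shapley payoff is her expected marginal contribution to her table in the Chinese restaurant process. This fits VCG mechanisms well, because what a player bears in such a mechanism is a marginal contribution. Marginal contributions to the grand coalition can add up to far too much. Marginal contributions to the tables add up, on average, to exactly the right amount.

We ask whether, for all subadditive costs and all valuations, there is a mechanism that (i) is truthful and never pays money to a player; (ii) approximates the social cost within a logarithmic factor; and (iii) recovers the cost and overcharges by at most a logarithmic factor. We construct a randomized mechanism with these properties, in which both factors are $H_n$.

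Section 2 recalls the potential, its representation by a random partition, and the potential mechanism.

Section 3 contains the results. We first show that running the potential mechanism table by table makes each player bear her Shapley payoff in a natural cost game. Our first main result, the two guarantees of $H_n$, follows from this. Our second main result explains why we randomize: for every deterministic affine maximizer that recovers the cost, the product of the two factors is $\Omega((n/\log n)^{1/3})$. We then give a variant for public goods that runs in polynomial time and loses one more logarithm.

Section 4 discusses the choice of the random partition, the limits of our guarantees, and related uses of random coalitions. Section 5 concludes. Proofs are collected in the appendix.

## 2. Preliminaries

We begin with cooperative games and then turn to mechanisms.

### 2.1. The potential and the Shapley value can be read off a random partition

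Let $N=\{1,\dots,n\}$ be the set of players. A **TU game** on $N$ is a function $u:2^N\to\mathbb R$ with $u(\emptyset)=0$. Its restriction to $N\setminus\{i\}$ is denoted by $u_{-i}$. The **Shapley value** (Shapley, 1953) is

$$\mathrm{Sh}_i(u):=\sum_{T\subseteq N:\,i\in T}\frac{(|T|-1)!\,(n-|T|)!}{n!}\big(u(T)-u(T\setminus\{i\})\big).$$

It is efficient, that is, $\sum_i\mathrm{Sh}_i(u)=u(N)$.

**Theorem 1** (Hart and Mas-Colell, 1989). *There is a unique function $\mathrm{Pot}$ on the TU games with finite player sets that vanishes for the empty player set and satisfies $\mathrm{Sh}_i(u)=\mathrm{Pot}(u)-\mathrm{Pot}(u_{-i})$ for all games $u$ and players $i$.*

In the **Chinese restaurant process** (Aldous, 1985), the players arrive one at a time. The $k$-th player opens a new table with probability $1/k$ and joins a given table of $b$ players with probability $b/k$. The tables form a random partition $\pi$ of $N$. Whatever the order of arrival, $\pi$ has the Ewens distribution with parameter $1$ (Ewens, 1972). We write $\pi(i)$ for the table of player $i$. The expected number of tables is $H_n$, and

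$$\Pr(T\in\pi)=\frac{(|T|-1)!\,(n-|T|)!}{n!}\qquad\text{for all }\emptyset\ne T\subseteq N. \tag{1}$$

**Theorem 2** (Casajus, 2014; Casajus et al., 2024, Section 2.1). *For every TU game $u$ on $N$ and every $i\in N$,*

$$\mathrm{Pot}(u)=\mathbb E\sum_{B\in\pi}u(B)\qquad\text{and}\qquad \mathrm{Sh}_i(u)=\mathbb E\big[u(\pi(i))-u(\pi(i)\setminus\{i\})\big]. \tag{2}$$

The second formula is immediate from (1).

### 2.2. Combinatorial cost sharing and the potential mechanism

Each player $i$ has a finite set $X_i$ of **alternatives**, which contains the alternative $0$ of not being served. An **allocation** is an element of $X:=\prod_iX_i$. For $S\subseteq N$, the allocation $x_S$ agrees with $x$ on $S$ and is $0$ elsewhere. We write $x_{-i}$ for $x_{N\setminus\{i\}}$.

A publicly known **cost function** $C:X\to\mathbb R_{\ge0}$ satisfies $C(0)=0$ and $C(x_S)\le C(x)$ for all $x$ and $S$. It is **subadditive** if

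$$C(x_{S\cup T})\le C(x_S)+C(x_T)\qquad\text{for all }x\in X\text{ and all disjoint }S,T\subseteq N.$$

Player $i$ has a private **valuation** $v_i:X_i\to\mathbb R_{\geq0}$ with $v_i(0)=0$, and her utility is her value minus her payment. Her **loss** from $x_i$ is $\ell_i(x_i):=\max v_i-v_i(x_i)$. We put $L(x):=\sum_i\ell_i(x_i)$. The **social cost** of $x$ is $C(x)+L(x)$, and $\mathrm{OPT}$ denotes its minimum.

In the model of Dobzinski and Ovadia (2017), $X_i$ is the set of all bundles of the services available to $i$. Every monotone cost function that is submodular or subadditive over services is subadditive in our sense. Another example is a **public goods problem**. There is a set $J$ of goods with costs $c_j\geq0$, we have $X_i=J\cup\{0\}$, and $C(x)$ is the total cost of the goods that are assigned to at least one player.

A **mechanism** maps reported valuations to a possibly random allocation $x$ and payments $t_1,\dots,t_n$. We use the following properties.

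**Universal truthfulness, UT.** The mechanism is a fixed lottery over deterministic mechanisms in each of which truthful reporting is a dominant strategy.

**Truthfulness in expectation, TE.** Whatever the others report, truthful reporting maximizes a player's expected utility.

**Voluntary participation, VP.** For all reports and all $i$, we have $0\le t_i\le v_i(x_i)$ with probability one.

**Cost recovery, CR.** For all reports, we have $\sum_it_i\ge C(x)$ with probability one.

We say that **VP** or **CR** holds *in expectation* if its inequalities hold after taking expectations. The requirement $t_i\ge0$ is standard and matters: without it, one player could be set aside to receive the surplus (Green and Laffont, 1979).

A mechanism is **$\alpha$-approximate** if $\mathbb E[C(x)+L(x)]\le\alpha\,\mathrm{OPT}$ for all valuations. A cost-recovering mechanism is **$\beta$-budget balanced** if $\mathbb E\sum_it_i\le\beta\,\mathbb E\,C(x)$ for all valuations. We call $t_i+\ell_i(x_i)$ the **burden** of player $i$. The **burden ratio** of a mechanism is the least $\gamma$ such that

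$$\mathbb E\Big[\sum_it_i+L(x)\Big]\le\gamma\,\mathrm{OPT}\qquad\text{for all valuations.}$$

The left-hand side is the social cost when the budget surplus is counted as waste. Under cost recovery, a mechanism with burden ratio $\gamma$ is $\gamma$-approximate. Conversely, an $\alpha$-approximate and $\beta$-budget balanced mechanism has burden ratio at most $\alpha\beta$.

Every allocation $x$ defines the TU game $u^x(S):=C(x_S)$. Put $P(x):=\mathrm{Pot}(u^x)$.

**Lemma 3.** *For all $x\in X$, the differences $P(x)-P(x_{-i})$, $i\in N$, are non-negative and add up to $C(x)$. Moreover, $P(x)\le H_nC(x)$. If $C$ is subadditive, then $P(x)\ge C(x)$.*

For $B\subseteq N$, define

$$G(B):=\min\Big\{P(x)+\sum_{i\in B}\ell_i(x_i)\ \Big|\ x\in X,\ x=x_B\Big\}. \tag{3}$$

The **potential mechanism for $B$** selects a minimizer $x^B$ in (3), with ties broken by a fixed rule. It charges each $i\in B$ the amount

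$$t_i:=G(B)-G(B\setminus\{i\})-\ell_i(x^B_i). \tag{4}$$

**Lemma 4** (Dobzinski and Ovadia, 2017). *In the potential mechanism for $B$, truthful reporting is a dominant strategy, $0\le t_i\le v_i(x_i^B)$ for all $i\in B$, and $\sum_{i\in B}t_i\ge C(x^B)$.*

The following example shows how badly this mechanism can overcharge.

**Example 5.** There are $n\ge3$ players and public goods $a,b_1,\dots,b_n$, each of cost $1$. Player $i$ values $a$ at $2$, each $b_j$ with $j\ne i$ at $2+\frac1{2n}$, and $b_i$ at $0$. A good with $k$ users contributes $H_k$ to $P$. The potential mechanism for $N$ assigns $a$ to everybody, and $G(N)=H_n+\frac12$. Every smaller coalition $B$ can agree on a good $b_j$ with $j\notin B$, so $G(B)=H_{|B|}$. By (4), the payments add up to $(n+1)/2$, while the cost is $1$.

In this example, every player is charged for blocking a slightly better good, although the others could never enjoy all these gains together.

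## 3. Results

We introduce our mechanism and compute the burdens it imposes. We then derive its guarantees, show that deterministic affine maximizers cannot match them, and address computation.

### 3.1. Table by table, the potential mechanism charges Shapley payoffs

The trouble in Example 5 occurs for just one coalition. This suggests running the mechanism on random coalitions. However, no player can be left out, since a single player's value may exceed the optimal social cost by any factor. We therefore need a random partition.

**Definition 6.** The **restaurant mechanism** draws $\pi$ from the Chinese restaurant process, independently of the reports. At each table $B\in\pi$, it runs the potential mechanism for $B$. Player $i$ receives $x_i:=x_i^{\pi(i)}$ and pays the amount (4) for $B=\pi(i)$.

Note that (3) defines a TU game $G$ on $N$, and that the burden of a player is her marginal contribution to her table in this game.

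**Proposition 7.** *In the restaurant mechanism, the expected burden of player $i$ is $\mathrm{Sh}_i(G)$. Hence,*

$$\mathbb E\Big[\sum_it_i+L(x)\Big]=\min_{y\in X}\big[P(y)+L(y)\big]. \tag{5}$$

In Example 5, the table $N$ forms with probability $1/n$. Every other table pays exactly $1$ and suffers no loss. The expected total burden is $H_n+\frac12$, as (5) predicts.

### 3.2. Approximate efficiency and budget balance for all subadditive costs

The right-hand side of (5) is a minimum over all allocations, so we may bound it by inserting any allocation we like. An optimal allocation yields approximate efficiency. The allocation that the mechanism actually selects yields approximate budget balance, because the losses cancel. This gives our first main result.

**Theorem 8.** *Let $C$ be subadditive. The restaurant mechanism is universally truthful (**UT**) and satisfies voluntary participation (**VP**) and cost recovery (**CR**). Moreover, for all valuations,*

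$$\text{(i)}\quad\mathbb E\Big[\sum_it_i+L(x)\Big]\le H_n\,\mathrm{OPT},\qquad\qquad\text{(ii)}\quad\mathbb E\sum_it_i\le H_n\,\mathbb E\,C(x).$$

*In particular, it is $H_n$-approximate and $H_n$-budget balanced.*

The theorem places no restriction on the valuations, and its bounds do not depend on the number of services. Part (i) also shows that the two factors do not multiply: the burden ratio is $H_n$ rather than $H_n^2$.

If the players are risk neutral, the upper bound on the payments can be made to hold in every realization.

**Corollary 9.** *Let $C$ be subadditive. There is a mechanism that satisfies **TE** and, in expectation, **VP**, that has burden ratio at most $H_n$, and whose payments are non-negative and satisfy*

$$C(x)\le\sum_it_i\le H_n\,C(x)\qquad\text{with probability one.}$$

### 3.3. No deterministic affine maximizer comes close

One might hope to repair Example 5 by replacing $P$ with a better function, or by weighting the players. This leads to the standard class of truthful mechanisms for unrestricted valuations.

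An **affine maximizer** is given by weights $\lambda_i>0$ and a function $F:X\to\mathbb R\cup\{\infty\}$ that is finite somewhere. It selects a minimizer $x$ of $F(y)+\sum_j\lambda_j\ell_j(y_j)$ and charges the Clarke payments, which are defined by

$$\lambda_i\big(t_i+\ell_i(x_i)\big)=\min_{y}\Big[F(y)+\sum_j\lambda_j\ell_j(y_j)\Big]-\min_y\Big[F(y)+\sum_{j\ne i}\lambda_j\ell_j(y_j)\Big]. \tag{6}$$

These payments are non-negative. They are the Groves payments under which a player who values nothing pays nothing, as **VP** requires. Our second main result rules out the whole class.

**Theorem 10.** *For every $n$, there is a public goods problem with unit costs in which every deterministic affine maximizer that satisfies **CR** has burden ratio at least*

$$\frac17\Big(\frac n{H_n}\Big)^{1/3}.$$

*If such a mechanism is $\alpha$-approximate and $\beta$-budget balanced, then $\alpha\beta$ obeys the same lower bound.*

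For a fixed partition $\pi$, the restaurant mechanism is an affine maximizer with unit weights and $F(x)=\sum_{B\in\pi}P(x_B)$. So the passage from affine maximizers to lotteries over them lowers the best burden ratio from a power of $n$ to a logarithm. Theorem 10 also shows that no such lottery can have the guarantees of Theorem 8 in every realization.

### 3.4. Public goods admit a polynomial-time mechanism

The restaurant mechanism needs exact solutions of (3). For public goods, already the minimization of the social cost contains the set cover problem. We can nevertheless apply Theorem 8 to a fractional relaxation, where the potential turns out to be convex. We follow the relax-and-round approach of Lavi and Swamy (2011) and use the rounding scheme of Kleinberg and Tardos (2002).

**Theorem 11.** *Let $\kappa:=\lceil\ln n\rceil+2$. For public goods problems with rational costs and values, there is a mechanism that runs in expected polynomial time, satisfies **TE**, and satisfies **VP** and **CR** in expectation. It has burden ratio at most $\kappa H_n$ and is $\kappa H_n$-budget balanced.*

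## 4. Discussion

We examine which random partitions could replace the Chinese restaurant process, how far the assumptions and bounds of Theorem 8 can be improved, and how our argument relates to work on consumer surplus.

### 4.1. The suitable random partitions are those that generate the potential

Identity (5) holds because the marginal contributions to the tables add up, in expectation, to the worth of the grand coalition. This property determines the probability of every table.

**Proposition 12.** *A random partition $\rho$ of $N$ satisfies*

$$\mathbb E\sum_{i\in N}\big[u(\rho(i))-u(\rho(i)\setminus\{i\})\big]=u(N)$$

*for all TU games $u$ on $N$ if and only if $\Pr(T\in\rho)$ is given by (1) for all $T\neq\emptyset$.*

By Casajus et al. (2024, Proposition 4), this is exactly the condition under which a random partition generates the potential. They also exhibit such random partitions other than the Ewens distribution. Each of them can be used in Theorem 8.

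### 4.2. Neither the logarithm nor subadditivity can be dropped

Part (i) of the next proposition is the lower bound of Dobzinski et al. (2018). We reproduce their argument to make clear that it applies to mechanisms that may overcharge.

**Proposition 13.** *Consider mechanisms that satisfy **TE** and, in expectation, **VP** and **CR**.*

*(i) For a single public good, every such $\alpha$-approximate mechanism has $\alpha\ge H_n/4-1$.*

*(ii) For every $n\ge2$, there is a cost function, not subadditive, for which every such mechanism has burden ratio at least $\sqrt n/2$.*

Thus, the best burden ratio for subadditive costs is $\Theta(\log n)$, and Theorem 8 does not extend to all monotone costs.

### 4.3. Random coalitions and consumer surplus

Keeping payments low is also the aim of the literature on money burning. There, the consumer surplus is compared with the optimal welfare, and logarithmic guarantees are known in several settings (Hartline and Roughgarden, 2008; Fotakis et al., 2016; Ezra et al., 2025). A recent preprint of Ezra (2026), which we cite from memory, obtains the factor $H_n$ for general outcome spaces. As we recall it, it runs VCG on a single random coalition so that marginal contributions telescope. This step is akin to Proposition 7, and we claim no priority for it.

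A single coalition suffices when the goal is a fraction of the welfare. It gives no bound on the social cost, and it does not address cost recovery. Our mechanism serves all players in every realization, and it uses the exact identity (5) to compare payments with the cost actually incurred.

## 5. Conclusion

We have shown that truthfulness, approximate efficiency, and approximate budget balance are compatible in combinatorial cost sharing with arbitrary valuations and subadditive costs. The Chinese restaurant process enters twice. It represents the potential that is used at each table, and it turns the VCG burdens into Shapley payoffs whose sum is known. Among affine maximizers, randomization is indispensable.

Two questions remain. Theorem 10 covers affine maximizers only, and we do not know whether some other deterministic mechanism has polylogarithmic guarantees. Further, while the burden ratio of the restaurant mechanism has the optimal order, we do not know whether the overcharging factor $H_n$ can be reduced to a constant.

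## Appendix. Proofs

### A.1. Proof of Lemma 3

Player $i$ has zero marginal contributions in the game $u^{x_{-i}}$. By Theorem 1, $P(x_{-i})$ therefore equals the potential of the restriction of this game to $N\setminus\{i\}$. That restriction is $(u^x)_{-i}$. Hence,

$$P(x)-P(x_{-i})=\mathrm{Sh}_i(u^x).$$

These numbers are non-negative because $u^x$ is monotone, and they add up to $u^x(N)=C(x)$.

By (2), we have $P(x)=\mathbb E\sum_{B\in\pi}C(x_B)$. Each summand is at most $C(x)$, and there are $H_n$ summands on average. If $C$ is subadditive, then the sum is at least $C(x)$ for every partition. ∎

### A.2. Proof of Lemma 4

Fix $i\in B$. By (3) and (4),

$$t_i=P(x^B)+\sum_{j\in B\setminus\{i\}}\ell_j(x^B_j)-G(B\setminus\{i\}). \tag{7}$$

The last term does not depend on the report of $i$. Thus, her true burden is, up to a constant, the objective in (3) with her true loss, evaluated at $x^B$. Truthful reporting minimizes it, and so maximizes her utility.

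The allocation $x^B_{-i}$ is admissible in the definition of $G(B\setminus\{i\})$. So (7) gives $t_i\ge P(x^B)-P(x^B_{-i})$. These differences vanish for players outside $B$. By Lemma 3, we obtain $t_i\ge0$ and $\sum_{i\in B}t_i\ge C(x^B)$.

Finally, $x^{B\setminus\{i\}}$ is admissible in the definition of $G(B)$, so that $G(B)\le G(B\setminus\{i\})+\ell_i(0)$. By (4), we have $t_i\le\ell_i(0)-\ell_i(x_i^B)=v_i(x_i^B)$. ∎

### A.3. Proof of Proposition 7

We have $G(\emptyset)=P(0)=0$, so $G$ is a TU game. It depends on the reports but not on $\pi$. For every $i$,

$$\mathbb E\big[t_i+\ell_i(x_i)\big]\overset{(4)}{=}\mathbb E\big[G(\pi(i))-G(\pi(i)\setminus\{i\})\big]\overset{(2)}{=}\mathrm{Sh}_i(G).$$

By the efficiency of the Shapley value, the sum over $i$ is $G(N)$, which is the right-hand side of (5). ∎

### A.4. Proof of Theorem 8

The partition does not depend on the reports. Given the partition, a player's alternative and payment are determined at her own table. So **UT** and **VP** follow from Lemma 4. Since $x_B=x^B$ for all $B\in\pi$, Lemma 4 and subadditivity give

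$$\sum_{i\in N}t_i\ge\sum_{B\in\pi}C(x_B)\ge C(x),$$

which is **CR**.

By (5) and Lemma 3, we have

$$\mathbb E\Big[\sum_it_i+L(x)\Big]\le H_nC(y)+L(y)\qquad\text{for all }y\in X. \tag{8}$$

Choosing $y$ with minimal social cost gives (i). The left-hand side of (8) is a number that does not depend on $y$. We may therefore average (8) over $y$, drawn from the distribution of the selected allocation $x$. This yields

$$\mathbb E\sum_it_i+\mathbb E\,L(x)\le H_n\,\mathbb E\,C(x)+\mathbb E\,L(x),$$

which is (ii). ∎

### A.5. Proof of Corollary 9

Keep the allocation of the restaurant mechanism, and let $\bar t_i$ and $\bar C$ denote its expected payments and its expected cost at the given reports. By Theorem 8,

$$\bar C\le\sum_i\bar t_i\le H_n\bar C.$$

If $\bar C>0$, charge player $i$ the amount $\bar t_i\,C(x)/\bar C$. If $\bar C=0$, then all $\bar t_i$ vanish, and we charge nothing. At all reports, the expected payments are unchanged. This gives **TE**, **VP** in expectation, and the burden ratio. The realized payments add up to a multiple of $C(x)$ with a factor in $[1,H_n]$. ∎

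### A.6. Proof of Theorem 10

Let $r:=(n+1)n^n$ and $d:=16n^2$, and let there be $r^d$ goods of cost $1$. Then $C(x)$ is the number of goods used by $x$. Consider an affine maximizer that satisfies **CR** and has burden ratio $\gamma$. By **CR**, we have $\gamma\ge1$. We may assume $\gamma\le n$, since there is nothing to prove otherwise.

Subtracting a constant from $F$, we may assume $\min F=0$. Call $\{i\mid x_i\ne0\}$ the support of $x$, and put

$$\bar F(x):=\min\{F(y)\mid y\text{ agrees with }x\text{ on the support of }x\}.$$

Then $\bar F(0)=0$ and $\bar F(x_S)\le\bar F(x)\le F(x)$ for all $x$ and $S$.

*Step 1: Bounds on the increments of $\bar F$.* Fix $x\in X$. Let every player $i$ in the support of $x$ value $x_i$ at a large number $V$, and let all other values be zero. Then $\mathrm{OPT}\le C(x)$. For $V>\gamma C(x)$, the selected allocation must agree with $x$ on its support. Thus, $\bar F$ is finite, and the selected allocation costs at least $C(x)$.

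Once $V\min_i\lambda_i>\max\bar F$, the two minima in (6) are $\bar F(x)$ and $\bar F(x_{-i})$, and no player suffers a loss. By **CR** and the definition of $\gamma$,

$$C(x)\le\sum_{i\in N}\frac{\bar F(x)-\bar F(x_{-i})}{\lambda_i}\le\gamma\,C(x)\qquad\text{for all }x\in X. \tag{9}$$

Applying (9) to $y_{\{i\}}$ shows that $F(y)\ge\lambda_i$ whenever $y_i\ne0$. In particular, $F(0)=0$.

*Step 2: Many players have similar weights.* Sort the players into classes according to the interval $[2^a,2^{a+1})$, $a\in\mathbb Z$, that contains their weight. Let $S$ contain one player from each non-empty class. Let the players in $S$ value one common good at $1/4$, and let all other values be zero. Then $\mathrm{OPT}\le1$.

Every non-empty $S'\subseteq S$ satisfies $\frac14\sum_{i\in S'}\lambda_i<\max_{i\in S'}\lambda_i$. By Step 1, an allocation in which $S'$ is the set of members of $S$ who receive that good has a larger objective value than the allocation $0$. So no member of $S$ receives it, and the total loss is $|S|/4$. Hence, $|S|\le4\gamma$, and some class $K$ satisfies

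$$|K|\ge\frac n{4\gamma}. \tag{10}$$

Multiplying $F$ and all weights by a common factor does not change the mechanism. So we may assume $1\le\lambda_i<2$ for $i\in K$. For $x$ supported in $K$, (9) then gives

$$C(x)\le\sum_i\big[\bar F(x)-\bar F(x_{-i})\big]\le2\gamma\,C(x).$$

By Lemma 3, the corresponding sum for $P$ equals $C(x)$. Induction on the size of the support yields $P(x)\le\bar F(x)\le2\gamma P(x)$. Using Lemma 3 once more, we get

$$C(x)\le\bar F(x)\le2\gamma H_n\,C(x)\qquad\text{for all }x\text{ supported in }K. \tag{11}$$

*Step 3: Many nearly optimal copies of one allocation.* Call an allocation *full* if its support is $K$. Put $\Psi(x):=\bar F(x)-C(x)/2$. For a non-empty set $I$ of goods, let $\psi(I)$ be the minimum of $\Psi$ over the full allocations that use only goods in $I$. All players in $K$ can share one good, so (11) gives

$$0<\psi(I)\le2\gamma H_n\le2n^2.$$

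Start with the set $I$ of all goods, and split it into $r$ parts of equal size. If some part $I'$ has $\psi(I')>\psi(I)+\frac18$, replace $I$ by $I'$ and repeat. This cannot happen $d$ times, since $d/8=2n^2$. We thus reach a set $I$ with $r$ disjoint parts $I'$ that all satisfy $\psi(I')\le\psi(I)+\frac18$.

In each part, choose a full allocation that attains $\psi(I')$. Each of these allocations partitions $K$ into groups of players who share a good. There are at most $n^n$ partitions of $K$, so at least $n+1$ of the allocations induce the same partition $\mathcal Q$. Pick $|K|+1$ of them and label them $z^0$ and $z^j$, $j\in K$. They use pairwise disjoint sets of goods in $I$. With $k:=|\mathcal Q|$, we have

$$\bar F(z^j)\le\psi(I)+\frac18+\frac k2\qquad\text{for all }j\in\{0\}\cup K. \tag{12}$$

Moreover, (11) implies $k/2\le\Psi(z^0)\le2\gamma H_n$, that is,

$$k\le4\gamma H_n. \tag{13}$$

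*Step 4: Example 5 within every group.* Players outside $K$ value nothing, and we set $h_i:=0$ for them. For $i\in Q\in\mathcal Q$, let $v_i:=V-h_i$, where $V$ is large and

$$h_i(a):=\begin{cases}0,& a=z_i^j\text{ with }j\in Q\setminus\{i\},\\[2pt] \dfrac1{4\lambda_i|Q|},& a=z_i^j\text{ with }j\in\{0\}\cup(K\setminus Q),\\[6pt] V,&\text{otherwise.}\end{cases}$$

In particular, player $i$ has no value for $z_i^i$. The function $h_i$ differs from $\ell_i$ by a constant, and $h_i=\ell_i$ if $|Q|\ge2$. The allocation $z^0$ shows that $\mathrm{OPT}\le5k/4$.

Let $A$ be the minimum of $F(y)+\sum_j\lambda_jh_j(y_j)$, and let $A_i$ be the minimum when the term $j=i$ is omitted. By (6), a player $i$ in a group of size at least two has the burden $(A-A_i)/\lambda_i$.

For large $V$, a minimizer $y$ for $A$ avoids the third case in the definition of $h_i$ for all $i\in K$. Then $y_K$ is full and uses only goods in $I$, and different groups use different goods. As $F(y)\ge\bar F(y_K)\ge\psi(I)+C(y_K)/2$, we obtain

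$$A\ge\psi(I)+\sum_{Q\in\mathcal Q}\Big[\frac{C(y_Q)}2+\sum_{j\in Q}\lambda_jh_j(y_j)\Big].$$

If $Q$ uses at least two goods, its bracket is at least $1$. If $Q$ uses a single good, this good cannot come from $z^j$ with $j\in Q$, because player $j$ has no value for it. The bracket then equals $\frac12+\frac14$. Hence,

$$A\ge\psi(I)+\frac{3k}4.$$

Now let $i\in Q$, and choose $y$ that agrees with $z^i$ on $K$ and satisfies $F(y)=\bar F(z^i)$. The other members of $Q$ have $h_j(y_j)=0$, and each of the other $k-1$ groups contributes $\frac14$. By (12),

$$A_i\le\psi(I)+\frac18+\frac k2+\frac{k-1}4=\psi(I)+\frac{3k}4-\frac18.$$

Since $\lambda_i<2$, every player in a group of size at least two has a burden of at least $\frac1{16}$. There are at least $|K|-k$ such players, and all burdens are non-negative. Therefore, $(|K|-k)/16\le5\gamma k/4$, which implies $|K|\le21\gamma k$. Finally,

$$n\overset{(10)}{\le}4\gamma|K|\le84\gamma^2k\overset{(13)}{\le}336\,\gamma^3H_n.$$

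As $336<7^3$, the first claim follows. The second claim follows from $\gamma\le\alpha\beta$. ∎

The proof also applies if the mechanism may assign bundles of goods to players who value a bundle at its best good. One defines $\bar F(x)$ as the least value of $F$ over the allocations that give each $i$ in the support of $x$ at least the good $x_i$. In Step 4, one replaces each bundle by its best good.

### A.7. Proof of Theorem 11

*The fractional problem.* Let $m:=|J|$. A fractional alternative of player $i$ is a probability distribution $y_i=(y_{ia})$ on $J\cup\{0\}$. The point mass on $0$ is the alternative of not being served. Extend valuations and losses linearly, and define

$$\hat C(y):=\kappa\sum_{j\in J}c_j\max_{i\in N}y_{ij}.$$

This cost function is monotone and subadditive, and $\hat C(x)=\kappa C(x)$ for all $x\in X$.

To compute its potential $\hat P$, fix $j$ and let $y_{(1)j}\ge\dots\ge y_{(n)j}$ be the numbers $y_{ij}$ in decreasing order. Let the players enter the restaurant in this order. The maximum at a table is attained by the player who opens it, and the $k$-th player opens a table with probability $1/k$. By (2),

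$$\hat P(y)=\kappa\sum_{j\in J}c_j\sum_{k=1}^n\frac{y_{(k)j}}k.$$

The inner sum is a non-negative combination of the sums of the $k$ largest numbers $y_{ij}$. Their coefficients are $\frac1k-\frac1{k+1}$ for $k<n$ and $\frac1n$ for $k=n$. The sum of the $k$ largest numbers equals

$$\min_{s\in\mathbb R}\Big[ks+\sum_i\max\{y_{ij}-s,0\}\Big].$$

So (3), for the fractional problem, is a linear program of polynomial size. In particular, its minimum is attained, which is the only use of finiteness in Sections A.1–A.4.

Run the restaurant mechanism on the fractional problem. This requires at most $2n$ linear programs and returns $y$ and $t$ with $\sum_it_i\ge\hat C(y)$. By (8),

$$\mathbb E\Big[\sum_it_i+L(y)\Big]\le\kappa H_n\,C(x')+L(x')\qquad\text{for all }x'\in X. \tag{14}$$

*Rounding.* In each round, draw $a\in J\cup\{0\}$ and $\theta\in(0,1]$ uniformly and independently. Assign $a$ to all unassigned players $i$ with $y_{ia}\ge\theta$. Stop when all players are assigned, and call the result $x$. Charge the payments $t$.

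Put $p:=1/(m+1)$, and condition on $y$. In each round, an unassigned player $i$ receives $a$ with probability $p\,y_{ia}$. Hence, $x_i$ has the distribution $y_i$, and the number $R$ of rounds satisfies $\Pr(R>s)\le n(1-p)^s$. Splitting the sum $\mathbb E\,R=\sum_{s\ge0}\Pr(R>s)$ at $\lceil(\ln n)/p\rceil$ gives

$$\mathbb E\,R\le\frac{\ln n}p+1+\frac1p\le\frac\kappa p.$$

Good $j$ is used only if some round draws $j$ together with $\theta\le\max_iy_{ij}$. By Wald's identity, this has probability at most $\mathbb E\,R\cdot p\max_iy_{ij}\le\kappa\max_iy_{ij}$. Thus,

$$\mathbb E[C(x)\mid y]\le\hat C(y)\le\sum_it_i,$$

which gives **CR** in expectation.

Since $x_i$ has the distribution $y_i$, the expected value of every player under every valuation is the same as in the fractional problem. This gives **TE**, **VP** in expectation, and $\mathbb E\,L(x)=\mathbb E\,L(y)$. Choosing $x'$ optimal in (14) bounds the burden ratio. Averaging (14) over $x'$, drawn from the distribution of $x$, gives $\mathbb E\sum_it_i\le\kappa H_n\,\mathbb E\,C(x)$.

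All random draws can be made in expected polynomial time, since $\theta$ is only compared with the rational numbers $y_{ia}$. ∎

### A.8. Proof of Proposition 12

Put $a_T:=\Pr(T\in\rho)$. The expectation in the proposition equals

$$\sum_{\emptyset\ne T\subseteq N}u(T)\Big[|T|\,a_T-\sum_{j\notin T}a_{T\cup\{j\}}\Big].$$

It equals $u(N)$ for all $u$ if and only if $na_N=1$ and $|T|\,a_T=\sum_{j\notin T}a_{T\cup\{j\}}$ for all $\emptyset\ne T\subsetneq N$. By downward induction on $|T|$, this system has exactly one solution. The numbers in (1) solve it. ∎

### A.9. Proof of Proposition 13

(i) Let the good cost $1$. Draw the values independently. Each value equals $1/k$ with probability $1/(2n)$ for $k=1,\dots,n$, and equals $0$ otherwise. A posted price then earns at most $1/(2n)$ from a player.

Given the other reports, a player faces a truthful and individually rational mechanism for a single buyer. No such mechanism earns more in expectation than the best posted price (Myerson, 1981). The expected revenue is therefore at most $1/2$. By **CR** in expectation, the event $E$ that nobody is served has probability at least $1/2$.

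The total value $W$ has mean $H_n/2$ and variance at most $\sum_k1/(2k^2)<1$. So the expected loss is at least

$$\mathbb E[W\mathbf 1_E]\ge\frac{H_n}2\Pr(E)-\mathbb E\,|W-\mathbb E\,W|\ge\frac{H_n}4-1.$$

Since $\mathrm{OPT}\le1$ for all valuations, the claim follows.

(ii) Let $X_i=\{0,1\}$. Let the cost be $1$ if all players are served and $0$ otherwise. Suppose the burden ratio is $\gamma$. We may assume $2\gamma\le n$, since $n/2\ge\sqrt n/2$. If all values are $1$, then $\mathrm{OPT}=1$, and some player $i$ has an expected burden of at most $\gamma/n$.

Now lower her value to $2\gamma/n$, so that $\mathrm{OPT}\le2\gamma/n$. She could still report $1$, so **TE** implies that her expected burden remains at most $\gamma/n$. As her expected payment is non-negative, she is served with probability at least $1/2$. Whenever she is served, either the cost is $1$ or a player with value $1$ is excluded. The expected social cost is thus at least $1/2$. By **CR** in expectation, it is at most $\gamma\,\mathrm{OPT}\le2\gamma^2/n$. Hence, $\gamma\ge\sqrt n/2$. ∎
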